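\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Haus}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\q}{\mathfrak q}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Volume Entropy Rigidity for Collapsed\\ and Finite Measure $\RCD$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact $\RCD(-(N-1),N)$ space has volume entropy at most $N-1$, with equality only for hyperbolic manifolds. We show that the optimal bound does not involve $N$. A compact $\RCD(K,N)$ space of essential dimension $n\ge2$ has entropy at most $\sqrt{-K(n-1)}$, with equality exactly when it is a hyperbolic manifold of Ricci curvature $K$ with constant weight. This includes closed weighted manifolds with $N=\infty$. We also remove compactness in two ways: entropy $N-1$ is rigid among spaces of finite measure, and the Poincar\'e series of any discrete group converges at $\sqrt{-K(n-1)}$ unless the space is hyperbolic.
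\end{abstract}

\maketitle

\section{Introduction}

The volume entropy of a closed Riemannian $n$-manifold is the exponential rate at which balls grow in its universal cover. If $\mathrm{Ric}\ge-(n-1)$ it is at most $n-1$, and Ledrappier--Wang \cite{LW} proved that only hyperbolic manifolds attain this value. Liu \cite{Liu} gave a short proof, and Chen--Rong--Xu \cite{CRX} a stable version.

An $\RCD(K,N)$ space $(X,d,m)$ with $N<\infty$ has a universal cover $(\tilde X,\tilde d,\tilde m)$ in the same class \cite{MW}, so one can set
\[
h(X)=\limsup_{\rho\to\infty}\frac1\rho\log\tilde m(B_\rho(\tilde x)).
\]
Connell, Dai, N\'u\~nez-Zimbr\'on, Perales, Su\'arez-Serrato and Wei \cite{C+} proved that a compact $\RCD(-(N-1),N)$ space has $h(X)\le N-1$, with equality only if $\tilde X$ is $\HH^N$. They deduced almost rigidity under bounds on the diameter and the systole. Chen--Xu \cite{CX} later removed the systole bound.

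The parameter $N$ is only an upper bound for the dimension. The actual dimension is the \emph{essential dimension} $n\le N$ of Bru\`e--Semola \cite{BS}, an integer which can be much smaller. When $n<N$, and in particular when $N$ is not an integer, the results above give no explicit bound below $N-1$.

We allow $N=\infty$, and call an $\RCD(K,N)$ space \emph{finite-dimensional} if it is also $\RCD(K_0,N_0)$ for some $K_0\in\R$ and $N_0<\infty$. This is automatic for $N<\infty$. For $K<0$, let $\HH^n_K$ be the hyperbolic $n$-space of Ricci curvature $K$, equipped with any constant multiple of its volume. Our main result is the following.

\begin{thm}\label{main}
Let $K<0$ and $1<N\le\infty$, and let $X$ be a compact finite-dimensional $\RCD(K,N)$ space of essential dimension $n$. Then
\[
h(X)\le\sqrt{-K(n-1)}.
\]
If $n\ge2$, equality holds if and only if $\tilde X$ is isomorphic to $\HH^n_K$.
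\end{thm}

This contains \cite[Theorem 1.1]{C+}, because $n\le N$. It also applies to a closed manifold $M^n$ with $\mathrm{Ric}+\Hess f\ge-(n-1)$ for some smooth $f$. In that case $h(M)\le n-1$, with equality only if $M$ is hyperbolic and $f$ is constant.

Compactness cannot simply be dropped, as the weighted half-line in \cite{C+} shows. For the bound $N-1$, however, finite measure is enough.

\begin{thm}\label{finite}
Let $1<N<\infty$ and let $X$ be an $\RCD(-(N-1),N)$ space of finite measure. Then $h(X)=N-1$ if and only if $N$ is an integer and $\tilde X$ is isomorphic to $\HH^N_{-(N-1)}$.
\end{thm}

The closest earlier result is \cite[Theorem A]{BMZ}, by Barthelm\'e--Marquis--Zimmer. It concerns Riemannian manifolds of finite volume and bounded sectional curvature whose fundamental group has critical exponent $N-1$. The critical exponent is at most $h$, so Theorem \ref{finite} removes the curvature bound, a possibility raised there. For orbit growth no assumption on the quotient is needed.

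\begin{thm}\label{groups}
Let $K<0$ and let $Y$ be a finite-dimensional $\RCD(K,N)$ space of essential dimension $n\ge2$. Put $Q=\sqrt{-K(n-1)}$. Let $\Gamma$ be a discrete group acting properly on $Y$ by measure preserving isometries, and let $p\in Y$.
\begin{enumerate}
\item There is $C$ with $\#\{g\in\Gamma: d(p,gp)\le\rho\}\le Ce^{Q\rho}$ for all $\rho\geq 0$.
\item If $N<\infty$ and $\sum_{g\in\Gamma}e^{-Qd(p,gp)}=\infty$, then $Y$ is isomorphic to $\HH^n_K$.
\end{enumerate}
\end{thm}

Closed hyperbolic manifolds exist in every dimension $n\ge2$, and the bottom of the spectrum satisfies $\lambda_0(\tilde X)\le h(X)^2/4$ \cite{St1}. So Theorem \ref{main} has the following consequence, which involves no diameter bound.

\begin{cor}
For every real $N>1$, the largest entropy of a compact $\RCD(-(N-1),N)$ space is $\sqrt{(N-1)(\lfloor N\rfloor-1)}$. In the setting of Theorem \ref{main}, $\lambda_0(\tilde X)\le-K(n-1)/4$, and for $n\ge2$ equality holds if and only if $\tilde X$ is isomorphic to $\HH^n_K$.
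\end{cor}

The equality case of Theorem \ref{main} is stable.

\begin{thm}\label{stable}
Fix $K<0$, $2\le n\le N<\infty$ and $D>0$. Let $X_i$ be compact $\RCD(K,N)$ spaces of essential dimension at most $n$ and diameter at most $D$, with $h(X_i)\to\sqrt{-K(n-1)}$. Then the universal covers, with arbitrary base points and normalized measures, converge to $\HH^n_K$ in the pointed measured Gromov--Hausdorff sense.
\end{thm}

For $n=N$ the result of \cite{CX} is stronger, since it also gives a homeomorphism. We leave two extensions untreated: $\RCD(K,\infty)$ spaces that are not finite-dimensional in the above sense, and the bound of Theorem \ref{main} for the volume entropy of noncompact spaces.

Here is the strategy. On a weighted manifold, the Riccati inequality for a distance function \cite{WW} involves $N$ only through the derivative of the weight. That derivative integrates to a boundary term along a geodesic, so it cannot affect the growth of an orbit. The difficulty is to make sense of this when the weight is only a measurable density $\theta$.

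Ren \cite{Ren} recently proved the distributional identity $\Delta f-\tr\Hess f=\ip{\nabla\log\theta}{\nabla f}$ for test functions $f$. The case of constant $\theta$ is treated in \cite{BGHZ,BG}. We need the identity for distance functions, along individual geodesics. We therefore reprove it with an additional pointwise bound, using a commutator in the manner of DiPerna--Lions \cite{DL}. We then smooth the distance function by the heat flow, as in Colding--Naber \cite{CN}, and obtain a quantity that is monotone along almost every geodesic.

The rigidity proof follows Liu's idea of finding a distant ball where little is lost. It then uses the splitting theorem of \cite{C+} and the blow-up of \cite{CRX}. Without compactness we use several Busemann functions at once, an idea going back to Wang \cite{Wang}. In Theorem \ref{finite}, escape to infinity is excluded by a mass transport argument in the spirit of the Kazhdan--Margulis theorem for invariant random subgroups \cite{Gel}.

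Section \ref{prelim} collects the results we quote. Section \ref{density} regularizes $\log\theta$, and Section \ref{riccati} proves the monotonicity. Section \ref{busemann} bounds orbit growth and constructs the Busemann function. The theorems are proved in Sections \ref{proofs} and \ref{finsec}.

\section{Preliminaries}\label{prelim}

Throughout, $(Y,d,m)$ is a finite-dimensional $\RCD(K,N)$ space with $K<0$ and full support, not reduced to a point. We fix $K_0\le K$ and $N_0<\infty$ such that $Y$ is $\RCD(K_0,N_0)$. The conditions $\RCD$ and $\RCD^*$ agree \cite{CMi,Li}. The curvature condition is local \cite{AMS}, so these hypotheses pass to the universal cover. An \emph{isomorphism} is a measure preserving isometry. The letter $C$ denotes constants that may change from line to line.

\subsection{Structure theory}
The space $Y$ is proper, geodesic and locally doubling, and it supports a local Poincar\'e inequality. At almost every $x$ the tangent space is $\R^n$ with Lebesgue measure, and
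\[
\theta(x)=\lim_{r\to0}\frac{m(B_r(x))}{\omega_nr^n}
\]
exists in $(0,\infty)$ \cite{MN,BS,AHT}. We write $\ell=\log\theta$. Isomorphisms preserve $\ell$. The tangent module has dimension $n$ \cite{GP}. If $f$ is Lipschitz, then at almost every $x$ its slope is $|\nabla f|(x)$ and its blow-ups are linear functions with that slope \cite{Ch}.

If $n=1$, then $Y$ is isometric to a line, half-line, interval or circle \cite{KL}. If $n=N$, then $m=c\Haus^N$ \cite{BGHZ}. Among $\RCD(K,N)$ spaces with measure $\Haus^N$, volumes of balls are continuous under Gromov--Hausdorff convergence \cite{DG}. The essential dimension is lower semicontinuous under measured convergence \cite{Kit}.

\subsection{Bochner's inequality and the heat flow}
We use the calculus of \cite{Gig}. The class $\Test$ consists of the bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$, and $\Test_{loc}$ is its local version. Put $\kappa=1/(N+1-n)$ if $N<\infty$, and $\kappa=0$ otherwise. By \cite{Gig,Han}, for $f\in\Test_{loc}$,
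\begin{equation}\label{bochner}
\Gamma_2(f):=\tfrac12\boldsymbol\Delta|\nabla f|^2-\ip{\nabla f}{\nabla\Delta f}m\ge\big(K|\nabla f|^2+|\Hess f|^2+\kappa(\Delta f-\tr\Hess f)^2\big)m.
\end{equation}

Let $P_t$ be the heat semigroup, and write $f_t=P_tf$. For $t\le1$ its kernel satisfies \cite{JLZ}
\begin{equation}\label{gauss}
C^{-1}e^{-d(x,y)^2/3t}\le m(B_{\sqrt t}(x))\,p_t(x,y)\le Ce^{-d(x,y)^2/5t}.
\end{equation}
Hence $P_t$ acts on Lipschitz functions, with $|f_t-f|\le C\sqrt t\Lip f$. By Lebesgue differentiation, if $\mu$ is a finite signed measure, then $P_t\mu$ converges a.e.\ to the density of its absolutely continuous part.

For Lipschitz functions define
\[
\E_t(f,\bar f)=e^{-2Kt}P_t\ip{\nabla f}{\nabla\bar f}-\ip{\nabla f_t}{\nabla\bar f_t},\qquad\E_t(f)=\E_t(f,f).
\]
The Bakry--\'Emery estimate says that $\E_t(f)\ge0$ a.e. So $\E_t$ satisfies the Cauchy--Schwarz inequality pointwise. Moreover, for $0<s<t$,
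\begin{equation}\label{semi}
\E_t(f)=\E_s(f_{t-s})+e^{-2Ks}P_s\E_{t-s}(f)\ge\E_s(f_{t-s}).
\end{equation}
Suppose also that $f$ is constant outside a compact set. Differentiate $s\mapsto e^{-2Ks}P_s|\nabla f_{t-s}|^2$ and use \eqref{bochner}. Then do the same with the Bochner inequality for $(K_0,N_0)$. For $t\le1$ this gives
\begin{gather}
2\int_0^tP_s\big(|\Hess f_{t-s}|^2+\kappa(\Delta f_{t-s}-\tr\Hess f_{t-s})^2\big)\,ds\le\E_t(f),\label{hessint}\\
\int_0^tP_s\big((\Delta f_{t-s})^2\big)\,ds\le C\big(\E_t(f)+t(\Lip f)^2\big).\label{lapint}
\end{gather}

\subsection{Needle decomposition}
Fix $o\in Y$ and let $v=d(o,\cdot)$. By \cite{CM} there are disjoint unit speed geodesics $\sigma_\alpha:(0,L_\alpha)\to Y$ issuing from $o$, called \emph{needles}, and a measure $\q$ such that
\[
\int F\,dm=\int\!\!\int_0^{L_\alpha}F(\sigma_\alpha(t))J_\alpha(t)\,dt\,d\q(\alpha).
\]
Each $J_\alpha$ is a $\mathsf{CD}(K_0,N_0)$ density. So $\log J_\alpha$ is locally semiconcave, and its right derivative $H_\alpha$ satisfies
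\begin{equation}\label{Hbound}
H_\alpha(t)\le C\ \text{ for }t\ge1,\qquad H_\alpha(t)\ge-C\ \text{ for }t\le L_\alpha-1.
\end{equation}
For Lipschitz $f$, the function $\partial f:=\ip{\nabla f}{\nabla v}$ equals $(f\circ\sigma_\alpha)'$ a.e. On $Y\setminus\{o\}$, $\boldsymbol\Delta v$ is a Radon measure with absolutely continuous part $Hm$. By \eqref{Hbound}, moving points a distance $T$ back along their needles pushes $m|_{\{v>T+1\}}$ forward to a measure $\le e^{CT}m$.

Almost every pair $(x,y)$ is joined by a unique geodesic $\sigma_{xy}$ \cite{GRS}, parametrized on $[0,d]$ with $d=d(x,y)$. It is part of a needle from $x$, and also of a needle from $y$. For $s\in[\frac12,1]$, the map $y\mapsto\sigma_{xy}(sd)$ pushes $m|_{B_1(x)}$ forward to a measure $\le Cm$, by the measure contraction property.

Apply the second order differentiation formula \cite{GT} to contractions along both families of needles. For $f\in\Test_{loc}$ and almost every pair, it shows that $f\circ\sigma_{xy}\in W^{2,1}(0,d)$ and
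\begin{equation}\label{second}
\begin{gathered}
(f\circ\sigma_{xy})''=\Hess f(\nabla d_x,\nabla d_x)\circ\sigma_{xy},\\
(f\circ\sigma_{xy})'(d)=\ip{\nabla f}{\nabla d_x}(y),\qquad(f\circ\sigma_{xy})'(0)=-\ip{\nabla f}{\nabla d_y}(x),
\end{gathered}
\end{equation}
where $d_x=d(x,\cdot)$.

\section{The density of the reference measure}\label{density}

Let $\chi(s)=(1-s^2)_+^2$. For $0<r\le1$ put
\[
w_r(x)=\int\chi\big(d(x,y)/r\big)\,dm(y),\qquad\ell_r=\log\frac{w_r}{r^n\int_{\R^n}\chi(|z|)\,dz}.
\]
Then $\ell_r\to\ell$ a.e. By doubling, $w_r(x)$ is comparable to $m(B_r(x))$ and $\Lip\ell_r\le C/r$.

\begin{prop}\label{comm}
Let $f\in\Test$.
\begin{enumerate}
\item For $r^2/2\le s\le r^2$, we have $P_s|\ip{\nabla f}{\nabla\ell_r}|\le C\big(P_s(|\Hess f|^2+(\Delta f)^2)\big)^{1/2}$.
\item As $r\to0$, $\ip{\nabla f}{\nabla\ell_r}\to\Delta f-\tr\Hess f$ in $L^2$.
\end{enumerate}
\end{prop}

\begin{proof}
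Write $d=d(x,y)$ and $\omega(s)=-s\chi'(s)$. Differentiating under the integral in $x$, and integrating by parts in $y$, we get
\begin{align*}
\ip{\nabla f}{\nabla w_r}(x)&=\frac1r\int\chi'(d/r)\ip{\nabla f}{\nabla d_y}(x)\,dm(y),\\
-\int\chi(d/r)\Delta f(y)\,dm(y)&=\frac1r\int\chi'(d/r)\ip{\nabla f}{\nabla d_x}(y)\,dm(y).
\end{align*}
Add these and use \eqref{second}. For a.e.\ $x$,
\begin{equation}\label{commid}
\ip{\nabla f}{\nabla\ell_r}(x)=\frac1{w_r(x)}\int\chi(d/r)\Delta f\,dm(y)-\frac1{w_r(x)}\int\omega(d/r)\fint_0^d(f\circ\sigma_{xy})''\,dm(y).
\end{equation}

For $F\ge0$ set $S_rF(x)=\fint_{B_r(x)}\fint_0^dF\circ\sigma_{xy}\,dm(y)$. For a weight $\varrho\ge0$ set $\varrho^*(z)=\sup_{B_r(z)}\varrho$. Then
\begin{equation}\label{segment}
\int\varrho\,S_rF\,dm\le C\int\varrho^*F\,dm.
\end{equation}
Indeed, on the half of $\sigma_{xy}$ nearer to $y$, fix $x$ and use measure contraction in $y$. On the other half, fix $y$ and use it in $x$. Doubling makes the measures of all the $r$-balls involved comparable. The same estimate holds for the average of $F$ over $B_r(x)$. Taking $\varrho=1$ and using Jensen's inequality, we see that $S_r$ is bounded on $L^2$, uniformly in $r$.

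By \eqref{commid} and \eqref{segment},
\[
\int\varrho\,|\ip{\nabla f}{\nabla\ell_r}|\,dm\le C\int\varrho^*(|\Hess f|+|\Delta f|)\,dm.
\]
Take $\varrho=p_s(z,\cdot)$. Since $\frac25>\frac13$, \eqref{gauss} gives $\int(\varrho^*)^2\varrho^{-1}dm\le C$. The Cauchy--Schwarz inequality now proves (1).

For (2), the first term in \eqref{commid} tends to $\Delta f$ in $L^2$. For a symmetric $L^2$ tensor $A$, let $T_rA$ be the second term with $\Hess f$ replaced by $A$. We must show that $T_rA\to\tr A$ in $L^2$. Since $|T_rA|\le CS_r|A|$, it suffices by density and polarization to treat $A=\varphi\,d\psi\otimes d\psi$, with $\psi\in\Test$ and $\varphi$ Lipschitz of compact support.

The integrand along $\sigma=\sigma_{xy}$ is then $\varphi(\sigma)((\psi\circ\sigma)')^2$. By \eqref{second}, $(\psi\circ\sigma)'$ differs from $(\psi(y)-\psi(x))/d$ by at most $\int_0^d|\Hess\psi|\circ\sigma$. So, up to an error that is $O(r)$ in $L^2$,
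\[
T_rA(x)=\frac{\varphi(x)}{w_r(x)}\int\omega(d/r)\Big(\frac{\psi(y)-\psi(x)}d\Big)^2dm(y).
\]
The right side is bounded. The blow-ups of $\psi$ are linear, and
\[
\int_{\R^n}\omega(|z|)\frac{z_1^2}{|z|^2}\,dz=\frac1n\int_{\R^n}\omega(|z|)\,dz=\int_{\R^n}\chi(|z|)\,dz.
\]
So it converges a.e.\ to $\varphi|\nabla\psi|^2=\tr A$.
\end{proof}

Up to a null set, $Y$ is a countable union of Borel sets on each of which the gradients of $n$ test functions form a basis. So (2) shows that $\nabla\ell_r$ converges locally in measure to a measurable vector field $b$, and
\begin{equation}\label{drift}
\ip b{\nabla f}=\Delta f-\tr\Hess f\qquad\text{for }f\in\Test_{loc}.
\end{equation}
Isomorphisms preserve $b$. We will use one further smoothing,
\[
\lambda_t=\fint_{t/2}^tP_s\ell_r\,ds,\qquad r=\sqrt t.
\]

\begin{lem}\label{lambda}
As $t\to0$, $\lambda_t\to\ell$ a.e.\ and $\nabla\lambda_t\to b$ locally in measure.
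\end{lem}

\begin{proof}
At a point $x$ with Euclidean tangent space, $\ell_r-\ell_r(x)\to0$ uniformly on $B_{Lr}(x)$ for each $L$. Together with $\Lip\ell_r\le C/r$ and \eqref{gauss}, this gives $\lambda_t(x)-\ell_r(x)\to0$.

For $f\in\Test$ and $s\in[t/2,t]$,
\[
\ip{\nabla f}{\nabla P_s\ell_r}=e^{-2Ks}P_s\ip{\nabla f}{\nabla\ell_r}-\E_s(f,\ell_r)+\ip{\nabla(f-f_s)}{\nabla P_s\ell_r}.
\]
The first term tends to $\ip b{\nabla f}$ in $L^2$. The third is $O(s/r)$ in $L^2$, because $\Delta f\in W^{1,2}$. For the second, $\int\E_s(f)\,dm=O(s)$, while $s\E_s(\ell_r)\le CP_s(r^2|\nabla\ell_r|^2)$. The functions $r^2|\nabla\ell_r|^2$ are bounded and tend to zero locally in measure. By Cauchy--Schwarz, $\E_s(f,\ell_r)\to0$ in $L^1_{loc}$.

These limits are uniform in $s$, so $\ip{\nabla f}{\nabla\lambda_t}\to\ip b{\nabla f}$ in $L^1_{loc}$ for every test function $f$.
\end{proof}

\section{A monotone quantity along the needles}\label{riccati}

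In this section and the next we assume $n\ge2$, and we rescale so that $K=-(n-1)$. Thus $Q=n-1$.

\begin{prop}\label{mono}
Fix $o\in Y$. For $\q$-a.e.\ $\alpha$, the function $\ell\circ\sigma_\alpha$ agrees a.e.\ with some $\ell_\alpha\in W^{1,2}_{loc}(0,L_\alpha)$, whose derivative is $\beta=\ip b{\nabla v}\circ\sigma_\alpha$. Put $z=H_\alpha-\beta-Q$. Then, in the sense of distributions,
\begin{equation}\label{ric}
H_\alpha'\le-2z-z^2/n-\kappa\beta^2.
\end{equation}
Consequently the function
\[
\Phi_\alpha(t)=\log J_\alpha(t)-\ell_\alpha(t)-Qt+\tfrac12H_\alpha(t)
\]
satisfies, for $0<s_1<s_2<L_\alpha$,
\begin{equation}\label{Phi}
\Phi_\alpha(s_1)-\Phi_\alpha(s_2)\ge\int_{s_1}^{s_2}\Big(\frac{z^2}{2n}+\frac{\kappa\beta^2}2\Big).
\end{equation}
\end{prop}

\begin{proof}
It suffices to work in an annulus $A=\{a<v<a'\}$ with $0<a<a'$. Choose a smooth positive function $F$, constant near $0$ and near $\infty$, with $0\le F'\le F$ and $F(s)=e^s$ on $[a,a']$. Let $U=F(v)$. Then $|\nabla U|\le U$ everywhere, and $\nabla U=U\nabla v$ on $A$.

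The measure $\boldsymbol\Delta U$ is finite, and its absolutely continuous part has density $U(H+1)$ on $A$. Hence, as $t\to0$,
\begin{equation}\label{aelimit}
\Delta U_t\to U(H+1),\qquad D_t:=\frac{U_t-U}t\to U(H+1)\qquad\text{a.e.\ on }A.
\end{equation}
Define
\[
e_t=\frac1{2t}\big(\E_t(U)+|\nabla(U_t-U)|^2\big)\ge0.
\]
We let $t\to0$ along a sequence, and pass to subsequences so that convergence in measure becomes convergence a.e.

\emph{Step 1: an upper bound for $e_t$.} On $A$ we have $\ip{\nabla U}{\nabla U_t}=U^2+tU\partial D_t$. Therefore
\[
2te_t\le e^{-2Kt}P_t(U^2)-U^2-2tU\partial D_t.
\]
The gradient estimate gives
\[
P_t(U^2)-U_t^2=2\int_0^tP_s|\nabla U_{t-s}|^2ds\le2te^{-2Kt}P_t(U^2).
\]
Also $U_t^2-U^2=2tUD_t+t^2D_t^2$, and $P_t(U^2)\to U^2$ uniformly. Since $1-K=n$ and $UD_t-U\partial D_t=-U^2\partial(D_t/U)$, we obtain
\[
e_t/U^2\le n-\partial(D_t/U)+\epsilon_t,\qquad\epsilon_t=tD_t^2/(2U^2)+o(1).
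\]
The functions $\epsilon_t$ are uniformly bounded and tend to zero a.e. Integrate along a needle and use \eqref{aelimit}. For a.e.\ $\alpha$ and a.e.\ $s_1<s_2$ in $(a,\min\{a',L_\alpha\})$,
\begin{equation}\label{upper}
\limsup_{t\to0}\int_{s_1}^{s_2}\frac{e_t}{U^2}\circ\sigma_\alpha\le n(s_2-s_1)-H_\alpha(s_2)+H_\alpha(s_1).
\end{equation}

\emph{Step 2: a lower bound for $e_t$.} By \eqref{hessint} and \eqref{drift}, $e_t\ge\fint_0^tP_sG_{t-s}\,ds$, where
\[
G_\tau=\tfrac1n\big(\Delta U_\tau-\ip b{\nabla U_\tau}\big)^2+\kappa\ip b{\nabla U_\tau}^2.
\]
As $\tau\to0$ we have $\nabla U_\tau\to\nabla U$ in $L^2$. So, in measure on $A$, $G_\tau$ tends to
\[
G=U^2\big((z+n)^2/n+\kappa\beta^2\big).
\]
For each integer $M$, the functions $1_A\min\{G_\tau,M\}$ converge in $L^2$. Hence $\fint_0^tP_s(1_A\min\{G_{t-s},M\})\,ds$ converges in $L^2$ to $1_A\min\{G,M\}$. Along a subsequence, it follows that $\liminf e_t\ge G$ a.e.\ on $A$. Fatou's lemma and \eqref{upper} now give
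\[
H_\alpha'\le n-(z+n)^2/n-\kappa\beta^2,
\]
which is \eqref{ric}.

\emph{Step 3: the density along a needle.} Let $r=\sqrt t$ and $s\in[t/2,t]$. Then
\[
\ip{\nabla U}{\nabla P_s\ell_r}=e^{-2Ks}P_s\ip{\nabla U_{t-s}}{\nabla\ell_r}-\E_s(U_{t-s},\ell_r)+\ip{\nabla(U-U_t)}{\nabla P_s\ell_r}.
\]
By \eqref{semi} and $\Lip\ell_r\le C/r$, the last two terms are bounded by $C\sqrt{e_t}$. To the first term apply Proposition \ref{comm}(1), average over $s$, and use \eqref{hessint} and \eqref{lapint}. The result is
\[
|\partial\lambda_t|^2\le C(1+e_t)\qquad\text{a.e.\ on }A.
\]
By \eqref{upper}, the derivatives of $\lambda_t\circ\sigma_\alpha$ are bounded in $L^2(s_1,s_2)$. By Lemma \ref{lambda}, along a subsequence these functions converge a.e.\ to $\ell\circ\sigma_\alpha$, and their derivatives converge a.e.\ to $\beta$. This proves the assertion about $\ell_\alpha$.

Finally $\Phi_\alpha'=z+H_\alpha'/2$. So \eqref{ric} gives \eqref{Phi}, for all $s_1<s_2$ by right continuity.
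\end{proof}

\section{Construction of a Busemann function}\label{busemann}

Fix $p\in Y$ and a countable family of isomorphisms $g_j$. We assume that the number of $j$ with $g_jp\in B_1(x)$ is bounded independently of $x$. Examples are the elements of a discrete group, or a family for which the $g_jp$ form a maximal $1$-separated subset of an orbit. Put $d_j=d(p,g_jp)$.

\subsection{Orbit growth estimate}
Since $\ell$ need not be bounded, we first discard some geodesics. Let $o\in B_1(p)$, $T\ge1$ and $M>0$. Call $x=\sigma_\alpha(t)$ \emph{admissible} for $o$ if $t>T+2$ and
\begin{itemize}
\item[(a)] $\ell(\sigma_\alpha(s))>-M$ for a set of $s\in[1,2]$ of positive measure;
\item[(b)] $\ell(\sigma_\alpha(t-T))\le M$.
\end{itemize}

\begin{lem}\label{adm}
Given $R,T\ge1$ and $\epsilon>0$, there are $M$ and $C$ with the following properties.
\begin{enumerate}
\item If $d_j>R+T+4$, the non-admissible pairs $(o,x)$ form a proportion at most $\epsilon$ of $B_1(p)\times B_R(g_jp)$.
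\item For each $o\in B_1(p)$ there is a set $\mathcal A$ of needles with $\int_{\mathcal A}e^{\Phi_\alpha(2)}d\q\le C$, such that almost every admissible $x=\sigma_\alpha(t)$ satisfies
\begin{equation}\label{weight}
\alpha\in\mathcal A,\qquad e^{-Qt}J_\alpha(t)\le Ce^{\Phi_\alpha(t-T)}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $x$ and $s\in[1,2]$, the map $o\mapsto\sigma_{ox}(s)$ moves points back along the needles from $x$. Integrating over $s$, we find that the set of $o$ for which (a) fails has measure at most $Cm(B_3(p)\cap\{\ell\le-M\})$. For fixed $o$, the set of $x\in B_R(g_jp)$ for which (b) fails has measure at most $e^{CT}m(B_{R+T}(p)\cap\{\ell>M\})$, because $g_j$ preserves $\ell$. Both bounds tend to zero as $M\to\infty$. This proves (1).

Let $\mathcal A$ consist of the needles that have $L_\alpha>3$ and satisfy (a). For such a needle, pick $s\in[1,2]$ with $\ell_\alpha(s)>-M$. By \eqref{Phi} and \eqref{Hbound},
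\[
e^{\Phi_\alpha(2)}\le e^{\Phi_\alpha(s)}\le Ce^M\int_1^2J_\alpha.
\]
The $\q$-integral of the right side is at most $Ce^Mm(B_3(p))$. For \eqref{weight}, use (b) and the two consequences $J_\alpha(t)\le e^{CT}J_\alpha(t-T)$ and $H_\alpha(t-T)\ge-C$ of \eqref{Hbound}.
\end{proof}

\begin{thm}\label{count}
There is $C$ such that $\#\{j:d_j\le\rho\}\le Ce^{Q\rho}$ for all $\rho\ge0$.
\end{thm}

\begin{proof}
Take $R=T=1$ and $\epsilon=\frac12$. For $\rho>6$ let $I=\{j:\rho\le d_j\le\rho+1\}$. By Lemma \ref{adm}(1), there is $o$ for which the admissible parts of the balls $B_1(g_jp)$, $j\in I$, have measures adding up to at least $\frac12m(B_1(p))\,\#I$.

These balls have bounded overlap and lie in $\{\rho-2<v<\rho+3\}$. By \eqref{weight} and the monotonicity of $\Phi_\alpha$, the admissible part of this annulus has measure at most $Ce^{Q\rho}\int_{\mathcal A}e^{\Phi_\alpha(2)}d\q\le Ce^{Q\rho}$. Hence $\#I\le Ce^{Q\rho}$, and we sum over unit intervals.
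\end{proof}

\subsection{The Busemann function}

\begin{prop}\label{bus}
Assume one of the following:
\begin{itemize}
\item[(i)] $N<\infty$ and $\sum_je^{-Qd_j}=\infty$;
\item[(ii)] the points $g_jp$ are $D$-dense for some $D$, and $m(B_\rho(p))\ge ce^{Q\rho}$ for some $c>0$ and all $\rho\ge1$.
\end{itemize}
Then there is a $1$-Lipschitz function $u\in D_{loc}(\Delta)$ with $|\nabla u|=1$, $\Delta u=Q$ and $\ip b{\nabla u}=0$ a.e.
\end{prop}

\begin{proof}
Put $a_j=e^{-Qd_j}$. In case (ii), Theorem \ref{count} and summation by parts give, for large $\rho$,
\begin{equation}\label{linear}
m(B_\rho(p))\le Ce^{Q\rho},\qquad\sum_{d_j\le\rho}a_j\ge C^{-1}\rho.
\end{equation}
So $\sum a_j=\infty$ in both cases. For a sequence $(f_j)$, write
\[
[f]_\rho=\sum_{d_j\le\rho}a_jf_j\Big/\sum_{d_j\le\rho}a_j.
\]
Fix $R\ge1$ and $\epsilon\in(0,1)$, and let $B_j=B_R(g_jp)$. Let $T\ge2R$ be large, as specified in Step 1.

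Call $x=\sigma_\alpha(t)$ \emph{stable} if $T<t<L_\alpha-T$ and $\Phi_\alpha(t-T)-\Phi_\alpha(t+T)\le\eta$. Note that $\Phi_\alpha-H_\alpha/2$ has derivative $z$. By \eqref{Phi}, we can therefore choose $\eta=\eta(T,\epsilon)>0$ so that at every stable point
\begin{equation}\label{osc}
\int_I|z|\le\epsilon,\qquad\operatorname{osc}_IH_\alpha\le\epsilon,\qquad\text{where }I=[t-T,t+T].
\end{equation}
Call a stable point \emph{good} if $|H_\alpha(t)-Q|\le2\epsilon$.

\emph{Step 1: most stable points are good.} In case (i) we have $\kappa>0$, so \eqref{Phi} also controls $\int_I\beta^2$. Since $H_\alpha-Q=z+\beta$, every stable point is good once $\eta$ is small enough.

In case (ii), suppose $\sigma_\alpha(t)$ is stable but not good. Then $H_\alpha-Q$ has constant sign on $I$, and absolute value at least $\epsilon$. For one choice of sign,
\[
e^{-Qt}J_\alpha(t)\le e^{-\epsilon T}e^{-Q(t\pm T)}J_\alpha(t\pm T).
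\]
By \eqref{linear}, the integral of $e^{-Qv}$ over such points with $v\le\rho$ is at most $Ce^{-\epsilon T}(\rho+T)$, where $C$ is independent of $T$ and $o$. Let $f^1_j$ be the proportion of such points in $B_j$. Using \eqref{linear} again, $\limsup_\rho[f^1]_\rho\le C_Re^{-\epsilon T}$. We fix $T$ so that this is at most $\epsilon$.

\emph{Step 2: most points are stable.} Take $M$ from Lemma \ref{adm}. Let $f^2_j(o)$ be the proportion of non-admissible points in $B_j$. By Lemma \ref{adm}(1) and Fatou's lemma, there is $o\in B_1(p)$ with $\liminf_\rho[f^2(o)]_\rho\le2\epsilon$. Fix this $o$.

Set $e^{\Phi_\alpha}=0$ on $[L_\alpha,\infty)$. At an admissible point that is not stable,
\[
(1-e^{-\eta})e^{\Phi_\alpha(t-T)}\le e^{\Phi_\alpha(t-T)}-e^{\Phi_\alpha(t+T)}.
\]
The integral of the right side over $t>T+2$ is at most $2Te^{\Phi_\alpha(2)}$. By \eqref{weight}, $e^{-Qv}$ is therefore integrable over the set of such points. If $f^3_j$ is their proportion in $B_j$, then $\sum a_jf^3_j<\infty$, so $[f^3]_\rho\to0$.

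Combining the three estimates, we find $j$ with $d_j$ arbitrarily large such that all but a proportion $4\epsilon$ of $B_j$ is good.

\emph{Step 3: passing to the limit.} Suppose a needle contains a good point $\sigma_\alpha(t)\in B_j$. It meets $B_j$ only for parameters in $I'=[t-2R,t+2R]$. On $I'$ the needle is defined, it stays in $B_{3R}(g_jp)$, and $|H_\alpha-Q|\le3\epsilon$. For a Lipschitz function $\varphi$ supported in $B_j$, it follows from this and \eqref{osc} that
\[
\Big|\int(\partial\varphi+Q\varphi)J_\alpha\Big|=\Big|\int\varphi(Q-H_\alpha)J_\alpha\Big|\le3\epsilon\int|\varphi|J_\alpha,
\qquad\int_{I'}|\beta|J_\alpha\le C_R\epsilon\int_{I'}J_\alpha.
\]
The remaining needles cover at most a proportion $4\epsilon$ of $B_j$. Hence
\[
\Big|\int\big(\ip{\nabla\varphi}{\nabla v}+Q\varphi\big)dm\Big|\le C_R\epsilon(\|\varphi\|_\infty+\Lip\varphi),\qquad\int_{B_j}\min\{1,|\ip b{\nabla v}|\}\,dm\le C_R\epsilon.
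\]
Now let $R\to\infty$, choosing $\epsilon$ and $j$ so that $C_R\epsilon\to0$ and $d_j-R\to\infty$. Along a subsequence, the functions $v\circ g_j-v(g_jp)$ converge locally uniformly to a $1$-Lipschitz function $u$. Their gradients converge weakly in $L^2_{loc}$, so $\Delta u=Q$.

From every point there is a limit ray along which $u$ decreases at unit rate. So $|\nabla u|=1$ a.e., and the gradients converge strongly in $L^2_{loc}$. Since the $g_j$ preserve $b$, we get $\ip b{\nabla u}=0$.
\end{proof}

\subsection{The Hessian of $u$ and the splitting}

\begin{prop}\label{split}
Let $u$ be as in Proposition \ref{bus}. Then $\Hess u=\Id-du\otimes du$. Moreover, $Y$ is $\RCD(-(n-1),n)$ and $m=c\Haus^n$.
\end{prop}

\begin{proof}
We have $u\in\Test_{loc}$ and $\Gamma_2(u)=0$, so \eqref{bochner} gives $|\Hess u|^2\le n-1$. Also $\Hess u(\nabla u,\cdot)=0$, and $\tr\Hess u=n-1$ by \eqref{drift}. The equality case of Cauchy--Schwarz gives the formula for $\Hess u$.

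Thus $U=e^u$ satisfies $|\nabla U|=U$, $\Hess U=U\,\Id$ and $\Delta U=nU$. Fix a compactly supported test function $\varphi\ge0$. By \eqref{bochner}, the bilinear form
\[
\mathcal R(f,\bar f)=\int\varphi\,d\Gamma_2(f,\bar f)-\int\varphi\big(\ip{\Hess f}{\Hess\bar f}+K\ip{\nabla f}{\nabla\bar f}\big)dm
\]
is nonnegative on $\Test_{loc}$. Since $\Gamma_2(U)=U^2m$, we have $\mathcal R(U,U)=0$. Hence $\mathcal R(U,f)=0$ for all $f\in\Test$.

We compute this quantity by integrating by parts:
\begin{align*}
2\int\varphi\,d\Gamma_2(U,f)
&=-\int\ip{\nabla\varphi}{\nabla\ip{\nabla U}{\nabla f}}+\int\Delta f\,\big(\ip{\nabla\varphi}{\nabla U}+nU\varphi\big)-n\int\varphi\ip{\nabla U}{\nabla f}\\
&=-2\int U\ip{\nabla\varphi}{\nabla f}-\int\ip{\nabla U}{\nabla\ip{\nabla\varphi}{\nabla f}}+n\int\varphi\big(U\Delta f-\ip{\nabla U}{\nabla f}\big)\\
&=(n-2)\int U\ip{\nabla\varphi}{\nabla f}+n\int\varphi\big(U\Delta f-\ip{\nabla U}{\nabla f}\big)\\
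&=2\int\varphi\big(U\Delta f-(n-1)\ip{\nabla U}{\nabla f}\big).
\end{align*}
Therefore $0=\mathcal R(U,f)=\int\varphi U(\Delta f-\tr\Hess f)\,dm$. As $\varphi$ is arbitrary, $\Delta f=\tr\Hess f$ for every test function. Then \eqref{bochner} implies Bochner's inequality with dimension $n$. So $Y$ is $\RCD(K,n)$ \cite{EKS}, and $m=c\Haus^n$ \cite{BGHZ}.
\end{proof}

We can now apply the splitting theorem \cite[Theorem 1.2]{C+} (see also \cite{GM}) with parameter $n$. It identifies $Y$ with a warped product $\R\times_{e^t}Y'$, where $(Y',d',m')$ is $\RCD(0,n)$, $u=t$ and $m=e^{Qt}dt\otimes m'$. The distance in such a product is computed as in the hyperbolic plane:
\begin{equation}\label{dist}
\cosh d\big((s,x),(t,y)\big)=\cosh(s-t)+\tfrac12e^{s+t}d'(x,y)^2.
\end{equation}

\section{Proof of Theorems \ref{main}, \ref{groups} and \ref{stable}}\label{proofs}

\subsection{Cocompact spaces}
Suppose the isomorphism group of $Y$ has a $D$-dense orbit. Let $h_Y$ be the exponential growth rate of balls in $Y$ itself. We claim that
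\begin{equation}\label{fekete}
m(B_\rho(p))\ge C(K_0,N_0,D)^{-1}e^{h_Y\rho}\,m(B_1(p))\qquad\text{for }\rho\ge1.
\end{equation}
Normalize $m(B_1(p))=1$ and put $V(\rho)=\sup_xm(B_\rho(x))$. By Bishop--Gromov, all unit balls have measure comparable to $1$, and $V(\rho+2)\le Cm(B_\rho(p))$. A maximal $2$-separated subset of $B_\rho(x)$ has at most $CV(\rho)$ points. So $V(\rho+\rho')\le CV(\rho)V(\rho')$ for $\rho,\rho'\geq1$. Iterating gives $CV(\rho)\ge e^{h_Y\rho}$, which proves \eqref{fekete}.

\begin{thm}\label{cocpt}
If the isomorphism group of $Y$ acts cocompactly, then $h_Y\le\sqrt{-K(n-1)}$. If $n\ge2$ and equality holds, then $Y$ is isomorphic to $\HH^n_K$.
\end{thm}

\begin{proof}
If $n=1$, then $Y$ is compact or a line with periodic measure, so $h_Y=0$. Let $n\ge2$ and $K=-(n-1)$. Choose the $g_jp$ to be a maximal $1$-separated subset of an orbit. Theorem \ref{count} gives $h_Y\le Q$.

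If equality holds, \eqref{fekete} verifies hypothesis (ii) of Proposition \ref{bus}. So $Y=\R\times_{e^t}Y'$ and $m=c\Haus^n$. We finish as in \cite{CRX,C+}. Take $x\in Y'$ with tangent space $\R^k$. By \eqref{dist}, the pointed spaces $(Y,(t,x))$ converge to $\HH^{k+1}$ as $t\to\infty$. By cocompactness, $Y$ is isometric to this limit. Since $m=c\Haus^n$, we have $k+1=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{cocpt} to $\tilde X$. Conversely, balls in $\HH^n_K$ grow at rate $\sqrt{-K(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Every subsequence of the pointed universal covers has a further subsequence converging to an $\RCD(K,N)$ space $Y$ \cite{GMS}, of essential dimension at most $n$. Limits of deck transformations are isomorphisms of $Y$, and they act cocompactly. The bound \eqref{fekete} passes to the limit and gives $h_Y\ge\sqrt{-K(n-1)}$. By Theorem \ref{cocpt}, $Y$ has essential dimension $n$ and is isomorphic to $\HH^n_K$.
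\end{proof}

\subsection{Several Busemann functions}
The next lemma does not use the normalization of $K$. We view $\HH^k$ as the upper unit hyperboloid in Minkowski space $\R^{1,k}$.

\begin{lem}\label{span}
Let $a>0$. Let $\W$ be a vector space spanned by functions $e^u$, where $u\in\Test_{loc}$ satisfies $|\nabla u|=1$, $\Delta u=a$ and $\Hess u=\Id-du\otimes du$. Suppose $\dim\W\ge2$.
\begin{enumerate}
\item The function $(W,\bar W):=\ip{\nabla W}{\nabla\bar W}-W\bar W$ is constant for $W,\bar W\in\W$. This defines a nondegenerate form of signature $(1,k)$, with $1\le k\le n$.
\item There is an orthonormal basis such that $\Psi=(W_0,\dots,W_k)$ maps $Y$ into the open future cone of $\R^{1,k}$, and $C^{-1}e^{d(p,\cdot)}\le W_0\le Ce^{d(p,\cdot)}$.
\item If $k=n$, then $\Psi$ is an isometry from $Y$ onto $\HH^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $W\in\W$ has $\Hess W=W\,\Id$, so $(W,\bar W)$ has zero gradient. At almost every point, the map $W\mapsto(W;\nabla W)$ carries this form to the Minkowski form of $\R^{1,n}$.

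Let $e^u$ and $e^{\bar u}$ be generators that are not proportional. Then $(e^u,e^{\bar u})=e^{u+\bar u}(\ip{\nabla u}{\nabla\bar u}-1)$ is negative. So a positive multiple $W_0$ of $e^u+e^{\bar u}$ has $(W_0,W_0)=-1$. The orthogonal complement of a timelike vector in $\R^{1,n}$ is positive definite and has dimension $n$. This proves (1).

Complete $W_0$ to an orthonormal basis. Project the unit timelike vector $(1;0)$ onto the span of the vectors $(W_i;\nabla W_i)$. The remainder is spacelike or zero, so
\[
W_0^2-\sum_{i\ge1}W_i^2\ge1,\qquad\text{with equality if }k=n.
\]
By \eqref{second}, $(\Psi\circ\sigma)''=\Psi\circ\sigma$ along almost every $\sigma_{xy}$. Taking limits, any two points are joined by some geodesic $\sigma$ with this property.

Choose $x$ with $W_0(x)\le2\inf W_0$. For $d=d(x,y)\ge1$,
\[
W_0(\sigma(1))\sinh d=W_0(x)\sinh(d-1)+W_0(y)\sinh1.
\]
Since $\sinh(d-1)\le e^{-1}\sinh d$ and $2/e<1$, this gives $W_0(y)\ge C^{-1}e^d$. The upper bound follows from $|\nabla W_0|\le W_0$. This proves (2).

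If $k=n$, each $\Psi\circ\sigma$ lies in $\HH^n$ and equals its second derivative. It is therefore a unit speed geodesic. So $\Psi$ is an isometric embedding with closed convex image. If it were not onto, a supporting hyperplane would give a nonzero $W\in\W$ that is nonnegative and vanishes at a point. As $\Delta W=(a+1)W$, this contradicts the Harnack inequality \cite{St3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Rescale so that $K=-(n-1)$. Part (1) is Theorem \ref{count}. Under the hypotheses of (2), Propositions \ref{bus} and \ref{split} apply. Normalize $u(p)=0$, write $p=(0,x_0)$, and let $\W$ be the span of the functions $e^{u\circ g}$, $g\in\Gamma$.

Suppose $\dim\W=1$. Then $g\mapsto u(gp)$ is a homomorphism. So for each $g$, one of $gp$ and $g^{-1}p$ lies in $\{u\le0\}$.

The set $[s,s+1]\times B'_{e^{-s}}(x_0)$ lies in a ball of radius $2$ in $Y$, whose measure is bounded by Bishop's inequality \cite{DG}. Hence $m'(B'_r(x_0))\le Cr^Q$ for all $r>0$. By \eqref{dist}, a point $(s,y)\in B_\rho(p)$ has $d'(x_0,y)^2\le2e^{\rho-s}$. Thus
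\[
m\big(B_\rho(p)\cap\{u\le1\}\big)\le C\int_{-\infty}^1e^{Qs}e^{Q(\rho-s)/2}ds\le Ce^{Q\rho/2}.
\]
It follows that $\#\{g:d(p,gp)\le\rho\}\le Ce^{Q\rho/2}$, which contradicts the divergence of the series.

So Lemma \ref{span} applies. The group $\Gamma$ preserves $\W$ and its form. Hence $\Psi\circ g=A_g\Psi$ for an isometric action $g\mapsto A_g$ on $\HH^k$. Let $\xi\in\HH^k$ be the normalization of $\Psi(p)$. The zeroth coordinate of $A_g\xi$ is a fixed multiple of $W_0(gp)$. By Lemma \ref{span}(2),
\[
d_{\HH^k}(\xi,A_g\xi)=d(p,gp)+O(1).
\]
So the action on $\HH^k$ is proper, and $\#\{g:d(p,gp)\le\rho\}\le C(1+\rho)e^{(k-1)\rho}$. Divergence forces $k=n$. Lemma \ref{span}(3) and $m=c\Haus^n$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{finsec}

The ``if'' part is clear. Let $Y=\tilde X$ with deck group $\Gamma$, put $Q=N-1$, and assume $m(X)<\infty$ and $h(X)=Q$. We write $m$ for the measure on either space, and identify functions and measures on $X$ with their lifts.

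\subsection{An almost constant Poincar\'e series}
Fix $o\in Y$ and let $v=d(o,\cdot)$. By Laplacian comparison \cite{CM}, $\mathcal D=Q\coth(v)\,m-\boldsymbol\Delta v$ is a nonnegative measure on $Y\setminus\{o\}$. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For small $0<\eta\le\epsilon$ put
\[
\tau(t)=\zeta(t)\min\{Q-\epsilon+\eta t,\,2Q+1\},\qquad F(t)=e^{-\int_0^t\tau},\qquad\phi(x)=\sum_{g\in\Gamma}F\big(d(go,x)\big).
\]
The function $\phi$ is bounded. Indeed, if $x$ is the lift nearest to $o$, then $d(go,x)\ge d(o,go)/2$, and $\sum_g e^{-(Q+1/2)d(o,go)}<\infty$. Also $|\nabla\phi|\le(2Q+1)\phi$, so $\phi\in W^{1,2}(X)$.

For $t\ge1/\epsilon$ we have $\tau'\le\epsilon$ and $\tau(\tau-Q)\ge(\tau-Q)^2-Q\epsilon$. So the chain rule gives
\[
\boldsymbol\Delta F(v)=F\big((\tau^2-\tau')m-\tau\boldsymbol\Delta v\big)\ge\mathfrak d-C\epsilon Fm-C1_{\{v<1/\epsilon\}}m,
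\]
where
\[
\mathfrak d=F\Big(\tau\mathcal D+\big((\tau-Q)^2+1_{\{v<1/\epsilon\}}\big)m\Big)\ge0.
\]
Sum over $\Gamma$, and let $\mathfrak d_\Gamma$ be the sum of the translates of $\mathfrak d$. Test the resulting inequality on $X$ against $\phi$ times a cut-off function, and let the cut-off tend to $1$. For $\Omega=|\nabla\phi|^2m+\phi\,\mathfrak d_\Gamma$ we obtain
\[
\Omega(X)\le C\epsilon\|\phi\|_2^2+C_\epsilon\|\phi\|_2.
\]
As $\eta\to0$, $\int_X\phi\,dm=\int_YF(v)\,dm\to\infty$, because $h(X)>Q-\epsilon$. Since $m(X)<\infty$, also $\|\phi\|_2\to\infty$. So we can choose $\eta$ with $\Omega(X)\le C\epsilon\|\phi\|_2^2$.

Take $\epsilon_i\to0$, with corresponding $\phi_i$ and $\Omega_i$. Let $\mu_i$ be the probability measure on $X$ proportional to $\phi_i^2m$. For $x\in X$ with lift $\tilde x$, put
\[
\delta_{i,R}(x)=\frac{\Omega_i(B_R(\tilde x))}{\phi_i(x)^2\,m(B_R(\tilde x))}.
\]
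By Fubini's theorem and doubling, $\int\delta_{i,R}\,d\mu_i\le C_R\epsilon_i$. A diagonal argument gives sets $E_i\subset X$ with $\mu_i(E_i)\to1$ and $\sup_{E_i}\delta_{i,R}\to0$ for every $R$.

\begin{lem}\label{limit}
If $x_i\in E_i$, then $(Y,\tilde x_i)$ converges to $\HH^N$, and $\phi_i/\phi_i(x_i)$ converges locally uniformly to $1$. In particular $N$ is an integer and $m=c\Haus^N$.
\end{lem}

\begin{proof}
Pass to a subsequence so that the spaces, with normalized measures, converge to an $\RCD(-(N-1),N)$ space $Y_\infty$. The statement about $\phi_i$ follows from $\delta_{i,R}(x_i)\to0$, the Poincar\'e inequality and the Lipschitz bound on $\log\phi_i$.

Give $g\in\Gamma$ the probability $\nu_i(g)=F_i(d(go,\tilde x_i))/\phi_i(x_i)$, and put $u_g=d(go,\cdot)-d(go,\tilde x_i)$. Since $\delta_{i,R}(x_i)\to0$, outside a set of $\nu_i$-measure $o(1)$ we have, uniformly,
\[
d(go,\tilde x_i)\to\infty,\qquad\tau_i(d(go,\tilde x_i))\to Q,\qquad\frac{(g_\#\mathcal D)(B_R(\tilde x_i))}{m(B_R(\tilde x_i))}\to0\ \text{ for each }R.
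\]
A limit $u$ of such functions $u_g$ has $|\nabla u|=1$, as in Proposition \ref{bus}. The convergence is therefore strong in $W^{1,2}_{loc}$ \cite{GMS}, and $\Delta u=Q$. By \cite[Section 3.3]{C+}, these two identities imply $\Hess u=\Id-du\otimes du$.

Along a further subsequence, the laws of $u_g$ converge to a probability measure $\nu$ on the compact set of $1$-Lipschitz functions on $Y_\infty$ that vanish at the base point. It is concentrated on functions $u$ as above. Passing to the limit in the definition of $\phi_i$ gives
\[
\int e^{-Qu}\,d\nu(u)\equiv1\qquad\text{on }Y_\infty.
\]
So $\nu$ is not a Dirac mass, and Lemma \ref{span} applies to the span $\W$ of the functions $e^u$, $u\in\operatorname{supp}\nu$. As $\W$ is finite-dimensional, we may differentiate twice under the integral:
\[
\int e^{-Qu}\,\nabla u\,d\nu=0,\qquad N\int e^{-Qu}\,du\otimes du\,d\nu=\Id.
\]
Taking the trace shows that $Y_\infty$ has essential dimension $N$. The two identities also show that no nonzero linear functional annihilates all the vectors $(1;\nabla u)$. So $\dim\W=N+1$, and $Y_\infty$ is isometric to $\HH^N$.

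By lower semicontinuity, $Y$ has essential dimension $N$, and therefore $m=c\Haus^N$.
\end{proof}

If some sequence $x_i\in E_i$ has a bounded subsequence in $X$, then $Y$ is isometric to $\HH^N$ and the theorem is proved. Assume instead that all such sequences diverge. Since $m(X)<\infty$, the unit balls around the $x_i$ in $X$ then have measure tending to zero. We derive a contradiction.

\subsection{No escape to infinity}
For $y\in Y$ let $M(y)=\#\{g\in\Gamma:d(y,gy)\le1\}$. For $j\in\mathbb N$, let $p_j(x)$ be the proportion of $y\in B_j(\tilde x)$ with $M(y)\ge M(x)$.

The measure $\phi_i(x)\phi_i(y)\,dm\,dm$ on $\{d(x,y)<j\}/\Gamma$ is symmetric. So at least half of its mass lies in $\{M(y)\ge M(x)\}$. For $x\in E_i$, Lemma \ref{limit} and volume convergence show that $\phi_i(y)/\phi_i(x)\to1$ and $m(B_j(\tilde x))\to c\operatorname{vol}_{\HH^N}(B_j)$, uniformly. Both quantities are bounded on all of $X$. Hence
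\begin{equation}\label{half}
\liminf_{i\to\infty}\int p_j\,d\mu_i\ge\tfrac12\qquad\text{for every }j.
\end{equation}

\begin{lem}\label{thin}
If $x_i\in E_i$ and $p_j(x_i)\to\bar p_j$ for every $j$ along a subsequence, then $\bar p_j\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Pass to an equivariant limit $(Y,\tilde x_i,\Gamma)\to(\HH^N,x_\infty,G)$, where $G$ is a closed group of isometries. If $G$ were discrete, the limit $\HH^N/G$ of $(X,x_i)$ would be $N$-dimensional. Volume convergence would then bound $m(B_1(x_i))$ from below. So the identity component $G_0$ is nontrivial.

By the Margulis lemma \cite{DSZZ}, the elements of $\Gamma$ with small displacement at $\tilde x_i$ generate a group with a nilpotent subgroup of uniformly bounded index and step. Thus a fixed iterated commutator of fixed powers vanishes identically on this group. This law passes to a neighborhood of the identity in $G_0$, so $G_0$ is nilpotent.

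By a covering argument, the counting measures on $\Gamma$ divided by $M(x_i)$ are locally uniformly bounded. They subconverge to a nonzero measure $\lambda$ on $G$ that is both left and right invariant. So $G$ is unimodular and $\lambda$ is a Haar measure. Put $G(y)=\{g\in G:d(y,gy)\le1\}$, a compact set. If $y_i\to y$, then $\limsup M(y_i)/M(x_i)\le\lambda(G(y))$. So $\bar p_j$ is at most the proportion of $y\in B_j(x_\infty)$ with $\lambda(G(y))\ge1$. By polar coordinates, it suffices to show that $\lambda(G(y))\to0$ as $y\to\xi$, for almost every $\xi\in\partial\HH^N$.

First, the limit set $\Lambda$ of $G$ has measure zero. Being connected and nilpotent, $G_0$ fixes a point of $\HH^N\cup\partial\HH^N$, and $G$ preserves its fixed set. There are two cases.
\begin{itemize}
\item If $G_0$ fixes an interior point or exactly two boundary points, then $G$ preserves a proper totally geodesic subspace. Its boundary contains $\Lambda$.
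\item Otherwise $G_0$ fixes exactly one point $\xi_0\in\partial\HH^N$, and $G$ fixes $\xi_0$ as well. Suppose $G$ contained a loxodromic element. Replacing it by its inverse if necessary, its adjoint action on the Lie algebra of the stabilizer of $\xi_0$ has no eigenvalue of modulus less than $1$. The eigenvalues of modulus $1$ correspond to the stabilizer of its axis. Unimodularity would force $G_0$ to preserve this axis, and so to fix two boundary points. Hence $G$ preserves the horospheres at $\xi_0$, and $\Lambda\subset\{\xi_0\}$.
\end{itemize}

The boundary points fixed by $G_0$ also form a null set. Let $\xi\notin\Lambda$ be a boundary point not fixed by $G_0$, and let $y_k\to\xi$ and $g_k\in G(y_k)$. Then $g_ky_k\to\xi$. If the $g_k$ diverged, the convergence property of isometries of $\HH^N$ would make $g_ky_k$ accumulate only in $\Lambda$. So the $g_k$ stay in a compact set, and all their limits fix $\xi$. The stabilizer of $\xi$ is a closed subgroup not containing $G_0$, so it has Haar measure zero. Therefore $\lambda(G(y_k))\to0$.
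\end{proof}

Consider the laws of the sequence $(p_j(x))_j\in[0,1]^{\mathbb N}$ under $\mu_i$ conditioned on $E_i$, and take a weak limit. Each point of its support is a subsequential limit of $(p_j(x_i))_j$ with $x_i\in E_i$. By Lemma \ref{thin} and dominated convergence, the mean of the $j$th coordinate tends to zero as $j\to\infty$. This contradicts \eqref{half} and proves Theorem \ref{finite}. \qed

\end{document}
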